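\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.1ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizing currents with fractal boundary at infinity]{Area minimizing currents with fractal boundary in $C^0$ conformally compact manifolds}
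\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence for the oriented asymptotic Plateau problem, in every dimension and codimension, when the ambient metric has a merely continuous conformal compactification. The boundary cycle may have infinite mass, and the homology class of the solution may be prescribed. This extends Wood's theorem for integral cycles and $C^3$ asymptotically locally hyperbolic metrics. In hyperbolic space of any dimension, it shows that every Jordan curve at infinity with H\"older exponent greater than $1/\sqrt2$ bounds an oriented area minimizing surface. Examples show that continuity of the compactification cannot be weakened to two-sided bounds, and that some restriction on the roughness of the cycle is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be the interior of a compact smooth manifold with boundary $\Mb$, and let $\rho$ be a smooth defining function for $\partial M$. A smooth metric $g$ on $M$ is \emph{$C^0$ conformally compact} if $h=\rho^2g$ extends to a continuous Riemannian metric on $\Mb$. We do not require the asymptotically locally hyperbolic condition $|d\rho|_h=1$ on $\partial M$. The curvature of such a metric may be unbounded above and below near every point at infinity.

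Wood \cite[Theorem~1.2]{Wood} recently proved that if $h$ is $C^3$, $|d\rho|_h=1$ on $\partial M$, and $2\le p\le n$, then every integral $(p-1)$-cycle on $\partial M$ which bounds in $\Mb$ bounds an area minimizing current with the correct asymptotic boundary. We remove these three assumptions, and we admit cycles of infinite mass.

To describe the boundary data, regard $\Mb$ as a domain in a closed manifold. A \emph{filling} of a $(p-1)$-current $A$ supported in $\partial M$ is an integer rectifiable $p$-current $Q$ of finite $h$-mass, supported in $\Mb$, with $\partial Q=A$ and no mass on $\partial M$. Set
\[
 \Mass_\alpha(Q):=\int_M\rho^\alpha\,d\norm{Q}_g=\int_M\rho^{\alpha-p}\,d\norm{Q}_h .
\]
The existence of a filling with $\Mass_\alpha(Q)<\infty$ does not depend on $g$, and says roughly that $A$ has dimension less than $\alpha$. It is modeled on the summability condition of Harrison--Norton \cite{HN}. Every filling has $\Mass_p(Q)<\infty$, while an integral cycle which bounds has a filling with $\Mass_\alpha(Q)<\infty$ for all $\alpha>p-1$. Our threshold lies strictly between $p-1$ and $p$:
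\[
 d_p:=\frac{p-2+\sqrt{p^2+4}}{2},\qquad d_1=\frac{\sqrt5-1}{2},\qquad d_2=\sqrt2 .
\]

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be $C^0$ conformally compact, let $1\le p\le n$, and let $p-1<\alpha<d_p$. Suppose that $A$ has a filling $Q$ with $\Mass_\alpha(Q)<\infty$. Then $A$ has a filling $\Tb$ such that $T:=\Tb\mres M$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ is a locally absolutely area minimizing cycle in $(M,g)$;
\item $\partial_\infty\spt T=\spt A$;
\item for every $\varepsilon>0$, with $C$ independent of $A$, $Q$, and $\varepsilon$,
\[
 \int_M\min\{\rho,\varepsilon\}^\alpha\,d\norm{T}_g\le C\int_M\min\{\rho,\varepsilon\}^\alpha\,d\norm{Q}_g .
\]
\end{enumerate}
There is also a filling which is homologous to $Q$ in $\Mb$, is homologically area minimizing in $(M,g)$, and satisfies \textup{(b)} and \textup{(c)}.
\end{theorem}

The first consequence contains Wood's theorem. It also sharpens the upper bound for area growth in \cite[Section~5]{Wood} to an asymptotic formula.

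\begin{corollary}\label{cor:integral}
Let $(M^{n+1},g)$ be $C^0$ conformally compact and $1\le p\le n$. Suppose that $A\in\I_{p-1}(\partial M)$ and $A=\partial P$ with $P\in\I_p(\Mb)$. Then $A$ has a filling $\Tb\in\I_p(\Mb)$ satisfying \textup{(a)} and \textup{(b)}. It also has a homologically area minimizing filling which is homologous to $P$ and satisfies \textup{(b)}. If $p\ge2$, both satisfy
\begin{equation}\label{eq:growth}
 \lim_{\varepsilon\downarrow0}\varepsilon^{p-1}\norm{T}_g(\{\rho\ge\varepsilon\})=\frac1{p-1}\int_{\partial M}|d\rho|_h^{-1}\,d\norm{A}_h .
\end{equation}
\end{corollary}

The second consequence concerns submanifolds which need not be rectifiable.

\begin{corollary}\label{cor:holder}
Let $(M^{n+1},g)$ be $C^0$ conformally compact, let $2\le p\le n$, and let $\Sigma$ be a smooth closed oriented $(p-1)$-manifold. Let $F:\Sigma\to\partial M$ be injective and H\"older continuous with exponent $\gamma>(p-1)/d_p$, and suppose that $F_*[\Sigma]=0$ in $H_{p-1}(\Mb;\mathbb Z)$. Then $F_\#\cur{\Sigma}$ has a filling $\Tb$ satisfying \textup{(a)}, with $\partial_\infty\spt T=F(\Sigma)$.
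\end{corollary}

For curves the condition is $\gamma>1/\sqrt2$. It holds for every bi-Lipschitz image of the von Koch snowflake, where $\gamma=\log3/\log4$. To our knowledge, Corollary~\ref{cor:holder} is new for $p<n$ even in hyperbolic space.

Neither the hypothesis on $g$ nor the hypothesis on $A$ can be discarded.

\begin{theorem}\label{thm:examples}
In each of the following cases there is a cycle $A$ on the boundary of the ball $\Hyp^{n+1}$ which has fillings, but none satisfying \textup{(a)} and \textup{(b)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p=n\ge3$, $A$ is an integral cycle, and $g$ is a suitable smooth metric which is conformal and uniformly equivalent to the hyperbolic metric $g_H$.
\item $2\le p\le n$, $g=g_H$, and $A$ has a filling with $\Mass_\alpha(Q)<\infty$ for some $\alpha<p$.
\end{enumerate}
\end{theorem}

Thus for $p\ge2$ the optimal threshold in Theorem~\ref{thm:main} lies in $[d_p,p)$. We do not determine it.

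The subject begins with Anderson's solution of the problem in hyperbolic space \cite{Anderson}. Both his proof and Wood's solve compact Plateau problems, bound their mass by that of a cone or cylinder, and carry the bound inward by a monotonicity formula. This works because the competitors grow at exactly the rate $e^{(p-1)r}$ which appears in the monotonicity formula. A cycle of infinite mass raises the first rate, and a merely continuous compactification causes a loss in the second. The convex barriers of \cite[Theorem~1.1]{Wood} also use derivatives of $h$.

Rough metrics and rough boundaries have been treated in other settings. Bangert--Lang \cite{BL} allow any metric Lipschitz equivalent to a Hadamard metric of pinched negative curvature. They span topological submanifolds by minimizers modulo $2$, and boundaries of sets by oriented hypersurfaces. Lang \cite{Lang} extended this theory to Gromov hyperbolic Hadamard manifolds of bounded geometry. Casteras--Holopainen--Ripoll \cite[Theorems~1.5--1.8]{CHR} prove analogous results on Hadamard manifolds which are strictly convex at infinity; their oriented results in higher codimension assume smooth boundary data. For chains modulo $2$ and for boundaries of sets, minimality alone bounds the mass in a ball. No such bound holds for general integer currents. Jiang--Xie \cite{JX} recently proved local mass bounds for integer minimizers confined near a totally geodesic plane, with applications to regularity at infinity for $C^{1,\alpha}$ boundaries. That confinement is not available here.

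Our main new ingredient is the weighted estimate of Proposition~\ref{prop:weighted}. An approximate first variation formula, which replaces Wood's collar monotonicity, shows that a minimizer growing at a rate close to $e^{(p-1)r}$ is nearly radial on average. Radial retraction nearly annihilates a nearly radial current. So the outer part of the minimizer can itself be used to build a cheap competitor for the inner part, and the resulting error can be absorbed when $\alpha<d_p$. This has some resemblance to the squashing arguments of Lin \cite{Lin} and Jiang--Xie, which project onto a nearby plane. The surrounding scheme of retractions, compact minimizers, and a limit in $\Mb$ is Wood's.

Section~\ref{sec:prelim} introduces model metrics and conventions. Section~\ref{sec:confine} gives a substitute for convex barriers. Section~\ref{sec:mass} proves the weighted estimate, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

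\section{Preliminaries}\label{sec:prelim}

For $E\subset M$, let $\partial_\infty E$ be the intersection of $\partial M$ with the closure of $E$ in $\Mb$. Put $r=-\log\rho$ and $O_t=\{r\le t\}$.

We use the theory of currents in \cite{Federer}, always with integer multiplicities. Currents on $\Mb$ are currents in a fixed closed manifold $\widetilde M\supset\Mb$ with support in $\Mb$, and $\I_k$ denotes the integral currents. A rectifiable current whose boundary has finite mass is integral \cite[4.2.16]{Federer}. In a compact manifold with boundary, a sequence of integral cycles of bounded mass has a subsequence converging in the integral flat norm, and a limit of boundaries is a boundary \cite[4.2.17, 4.4.2]{Federer}.

Let $\mathcal Z$ be the group of compactly supported integral $p$-cycles in $M$. Let $\mathcal B\subseteq\mathcal Z$ consist of the boundaries of compactly supported integral currents in $M$. Throughout, $\G$ denotes either group. A locally rectifiable $p$-current $T$ is \emph{$\G$-minimizing} if
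\[
 \norm{T}_g(W)\le\norm{T+X}_g(W)\qquad\text{whenever }X\in\G,\quad \spt X\subset W\Subset M .
\]
The terms \emph{locally absolutely area minimizing} and \emph{homologically area minimizing} mean $\mathcal Z$-minimizing and $\mathcal B$-minimizing, respectively.

A \emph{piece} of $T$ is a compactly supported rectifiable current $T'$ with $\norm{T}=\norm{T'}+\norm{T-T'}$. This notion does not depend on the metric. We call $T$ \emph{$\Lambda$-quasiminimizing} if $\Mass_g(T')\le\Lambda\Mass_g(Y)$ whenever $T'$ is a piece of $T$ and $Y-T'\in\mathcal B$. A $\G$-minimizing current is $1$-quasiminimizing.

Since $g$ need not have a geodesic normal form, we compute with a nearby metric.

\begin{lemma}\label{lem:model}
For each $\delta\in(0,1/4]$ there are a number $a_0$, a smooth identification of $\{\rho\le e^{-a_0}\}$ with $[0,e^{-a_0}]\times\partial M$ having first coordinate $\rho$, and a smooth metric $g_0$ on $M$ such that
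\[
 g_0=N^2dr^2+e^{2r}k\qquad\text{on }\{r\ge a_0\},
\]
where $N>0$ is a smooth function and $k$ is a smooth metric on $\partial M$, and
\begin{equation}\label{eq:close}
 (1+\delta)^{-1/2}\norm{X}_{g_0}\le\norm{X}_g\le(1+\delta)^{1/2}\norm{X}_{g_0}
\end{equation}
for all rectifiable $p$-currents $X$ in $M$. They may be chosen so that $N\to|d\rho|_h^{-1}$ and $k\to h|_{T\partial M}$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Take a smooth metric $h_1$ on $\Mb$ uniformly close to $h$. The flow of $\nabla^{h_1}\rho/|d\rho|^2_{h_1}$ gives a collar in which $h_1=|d\rho|_{h_1}^{-2}d\rho^2+k_\rho$. Let $N$ and $k$ be the values of $|d\rho|_{h_1}^{-1}$ and $k_\rho$ at $\rho=0$. In a thin collar, $N^2d\rho^2+k$ is as close to $h_1$ as we wish. Interpolate between these two metrics with a cutoff function there, and divide by $\rho^2$.
\end{proof}

We write $\Mass_0$ and $\norm{\cdot}_0$ for mass with respect to $g_0$. Every $p$-plane in the collar has a $g_0$-orthonormal basis
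\[
 e_1,\ \dots,\ e_{p-1},\ \cos\theta\,N^{-1}\partial_r+\sin\theta\,e_p,\qquad 0\le\theta\le\pi/2,
\]
where $e_1,\dots,e_p$ are orthonormal and tangent to the level set of $r$. On this plane, a map $(r,y)\mapsto(f(r),y)$ of the collar into itself has Jacobian
\begin{equation}\label{eq:jacobian}
 e^{(p-1)(f-r)}\bigl((f')^2\cos^2\theta+e^{2(f-r)}\sin^2\theta\bigr)^{1/2}.
\end{equation}
The function $N$ does not appear here, which is why no condition on $|d\rho|_h$ is needed.

For $t\ge a_0$ let $f_t:\Mb\to O_t$ be the retraction given in the collar by $(\rho,y)\mapsto(\max\{\rho,e^{-t}\},y)$. It extends to a Lipschitz map on a neighborhood of $\Mb$, and $(f_t)_\#\G\subseteq\G$. By \eqref{eq:jacobian}, its Jacobian on $\{r>t\}$ is $e^{-p(r-t)}\sin\theta$. In particular, for a rectifiable $p$-current $X$ on $\Mb$ with no mass on $\partial M$,
\begin{equation}\label{eq:retract}
 \Mass_0((f_t)_\#X)\le\int_M e^{-p(r-t)_+}\,d\norm{X}_0 .
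\end{equation}

\section{Confinement at conformal infinity}\label{sec:confine}

The idea of trapping quasiminimizers by isoperimetric inequalities, in place of a maximum principle, comes from Bangert--Lang \cite{BL}. When the compactified mass is bounded, there is a short local argument.

\begin{proposition}\label{prop:confine}
Let $S\subseteq\partial M$ be closed. Let $T_j$ be compactly supported $\Lambda$-quasiminimizing rectifiable $p$-currents in $M$ with $\sup_j\Mass_h(T_j)<\infty$. Suppose that every neighborhood of $S$ in $\Mb$ contains $\spt\partial T_j$ for all large $j$, and that $T_j$ converges weakly in $M$ to a quasiminimizing cycle $T$. Then $\partial_\infty\spt T\subseteq S$.
\end{proposition}

\begin{proof}
Let $y\in\partial M\setminus S$. Choose coordinates $z=(z_0,\dots,z_n)$ centered at $y$, with $z_0\ge0$, defined on a neighborhood of $\{|z|\le1\}$ which misses $S$. The set $B=\{|z|\le1,\ z_0>0\}$ misses $\spt\partial T_j$ for large $j$. On $B$, the metric $g$ is uniformly equivalent to $g_H=z_0^{-2}|dz|^2$, and we measure with $g_H$ for the rest of the proof. Since $B$ is convex, compactly supported integral $p$-cycles in $B$ belong to $\mathcal B$.

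Suppose that $p\ge2$. Every compactly supported integral $(p-1)$-cycle $R$ in $B$ bounds a compactly supported integral current $Y$ in $B$ with
\begin{equation}\label{eq:iso}
 \Mass(Y)\le C\min\{\Mass(R),\Mass(R)^{p/(p-1)}\}.
\end{equation}
Indeed, a geodesic cone has mass at most $\Mass(R)/(p-1)$. The other bound is the Euclidean isoperimetric inequality in Hadamard spaces \cite{Wenger}, followed by nearest point projection to the convex hull of $\spt R$.

Let $\zeta=(1-|z|)_+$, extended by zero, so that $|\nabla\zeta|\le z_0$. For a.e.\ $s>0$, the boundary of $T_j\mres\{\zeta^p>s\}$ is, up to sign, the slice $\langle T_j,\zeta^p,s\rangle$. Quasiminimality and \eqref{eq:iso} give $\norm{T_j}(\{\zeta^p>s\})\le C\Mass(\langle T_j,\zeta^p,s\rangle)$. Integrating in $s$ and using H\"older's inequality, we obtain
\[
 \int\zeta^p\,d\norm{T_j}\le C\int\zeta^{p-1}z_0\,d\norm{T_j}
 \le C\Bigl(\int\zeta^p\,d\norm{T_j}\Bigr)^{1-1/p}\Bigl(\int_Bz_0^p\,d\norm{T_j}\Bigr)^{1/p}.
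\]
The left side is finite, and the last integral is at most $C\Mass_h(T_j)$. Hence $\int\zeta^p\,d\norm{T_j}$ is bounded, and $\norm{T}(\{|z|<1/2\})<\infty$ by lower semicontinuity.

Now let $x\in\spt T$ be the center of a hyperbolic unit ball contained in $B$, and let $v(s)>0$ be the mass of $T$ in the concentric ball of radius $s$. Quasiminimality, slicing, and \eqref{eq:iso} give $v\le C(v')^{p/(p-1)}$ a.e.\ on $(0,1)$. Thus $v(1)\ge c>0$, with $c$ independent of $x$. If $y\in\partial_\infty\spt T$, then $\{|z|<1/2\}$ contains infinitely many disjoint balls of this kind, a contradiction.

Suppose next that $p=1$. For a.e.\ $s\in(1/2,1)$, the current $T_j\mres\{|z|<s\}$ is integral, with boundary on the totally geodesic hemisphere $\{|z|=s\}$. It is a sum, with additive masses, of simple loops and of simple arcs with endpoints on that hemisphere \cite[4.2.25]{Federer}. Comparison with $Y=0$ excludes loops. Comparing subarcs with geodesic segments shows that the arcs are quasigeodesics with uniform constants. By the Morse lemma \cite[Theorem~III.H.1.7]{BH}, they lie within a uniform distance $D$ of the hemisphere. Hence $\spt T_j$ for large $j$, and therefore $\spt T$, misses $\{|z|<e^{-D}/2\}$.
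\end{proof}

\section{Compact Plateau problems and weighted mass estimates}\label{sec:mass}

Fix $p$, $\alpha$, $A$, and $Q$ as in Theorem~\ref{thm:main}, and fix $\G$. Take a model metric from Lemma~\ref{lem:model}, with $\delta=\delta(p,\alpha)$ to be chosen in Proposition~\ref{prop:weighted}. In this section, constants depend only on $p$ and $\alpha$.

For $t\ge a_0$ put $Q_t=(f_t)_\#Q$. This is a rectifiable current in $O_t$. Its boundary is supported in $f_t(\spt A)\subset\partial O_t$ and may have infinite mass.

\begin{lemma}\label{lem:plateau}
There is a rectifiable current $T_t$ supported in $O_t$, with $T_t-Q_t\in\G$, such that
\begin{equation}\label{eq:qm}
 \Mass_0(T')\le(1+\delta)\Mass_0(Y)
\end{equation}
whenever $T'$ is a piece of $T_t$ and $Y-T'\in\G$. In particular, $T_t$ is $2$-quasiminimizing.
\end{lemma}

\begin{proof}
Minimize $\Mass_g(Q_t+X)$ over $X\in\G$ supported in $O_t$. The cycles in a minimizing sequence have bounded mass, so the minimum is attained at some $T_t=Q_t+X$. Given $T'$ and $Y$, the current
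\[
 T_t+(f_t)_\#(Y-T')=T_t-T'+(f_t)_\#Y
\]
is a competitor, so $\Mass_g(T')\le\Mass_g((f_t)_\#Y)$. Now apply \eqref{eq:close} and \eqref{eq:retract}.
\end{proof}

Write $\mu=\norm{T_t}_0$, and let $\theta$ be the angle of the approximate tangent plane of $T_t$. We use two comparisons. The first bounds the inner mass by the tilt of the outer part.

\begin{lemma}\label{lem:fold}
For $a_0\le s\le t$,
\[
 \mu(O_s)\le(1+\delta)\Bigl(\Mass_0(Q_s)+\int_{\{r>s\}}e^{-p(r-s)}\sin\theta\,d\mu\Bigr).
\]
\end{lemma}

\begin{proof}
Let $T'=T_t\mres O_s$ and $Y=Q_s-(f_s)_\#(T_t\mres\{r>s\})$. Since $f_s\circ f_t=f_s$, we have $Y-T'=(f_s)_\#(Q_t-T_t)\in\G$. Apply \eqref{eq:qm} and the formula for the Jacobian of $f_s$.
\end{proof}

The second comparison replaces stationarity. We cannot differentiate \eqref{eq:qm}, so we use a deformation of finite size $\sqrt\delta$. For a function $\psi$ of $r$, set
\[
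 \mathcal L\psi:=\psi'\cos^2\theta+(p-1+\sin^2\theta)\psi .
\]

\begin{lemma}\label{lem:variation}
Let $a_0\le b<b'<t$ and $E=\{b<r<b'\}$. Let $\psi$ be continuous on $\R$, zero outside $(b,b')$, and $C^1$ on $(b,b')$ with $|\psi|,|\psi'|\le K$. Then
\[
 \int_E\mathcal L\psi\,d\mu\le CK\sqrt\delta\,\mu(E).
\]
\end{lemma}

\begin{proof}
We may assume $K=1$. For $|\tau|\le1/2$, the Lipschitz map $\Phi_\tau(r,y)=(r+\tau\psi(r),y)$ preserves $E$. We extend it by the identity off $E$, so it is the identity near $\spt\partial T_t$. By the homotopy formula,
\[
 (\Phi_\tau)_\#(T_t\mres E)-T_t\mres E=(\Phi_\tau)_\#T_t-T_t\in\mathcal B .
\]
By \eqref{eq:jacobian} and Taylor's theorem, the Jacobian of $\Phi_\tau$ on $E$ is at most $1+\tau\mathcal L\psi+C\tau^2$. Hence \eqref{eq:qm} gives
\[
 (1-\delta)\mu(E)\le\frac{\mu(E)}{1+\delta}\le(1+C\tau^2)\mu(E)+\tau\int_E\mathcal L\psi\,d\mu .
\]
Take $\tau=-\sqrt\delta$.
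\end{proof}

Averaging Lemma~\ref{lem:fold} over $s$ produces a weight to which Lemma~\ref{lem:variation} applies. The resulting estimate includes the mass in the compact core.

\begin{proposition}\label{prop:weighted}
If $\delta=\delta(p,\alpha)$ is small enough, then for all $t\ge a\ge a_0$,
\[
 \int_Me^{-\alpha(r-a)_+}\,d\norm{T_t}_0\le C\int_Me^{-\alpha(r-a)_+}\,d\norm{Q}_0 .
\]
\end{proposition}

\begin{proof}
Set
\[
 w(r)=e^{-\alpha(r-a)_+},\qquad\phi(r)=w(r)-e^{-p(r-a)_+},\qquad I=\int w\,d\mu,\qquad J=\int w\,d\norm{Q}_0 .
\]
Then $0\le\phi\le w$, and $I$ and $J$ are finite. Since $w(t)e^{-p(r-t)_+}\le w(r)$, \eqref{eq:qm} and \eqref{eq:retract} give
\begin{equation}\label{eq:total}
 w(t)\mu(M)\le2w(t)\Mass_0(Q_t)\le2J .
\end{equation}

By Fubini's theorem, $I=\int_a^\infty\alpha w(s)\mu(O_s)\,ds$. The range $s>t$ contributes $w(t)\mu(M)$. On the range $a\le s\le t$ we use Lemma~\ref{lem:fold} and the identity
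\[
 \int_a^r\alpha w(s)e^{-p(r-s)}\,ds=\frac{\alpha}{p-\alpha}\phi(r),\qquad r\ge a .
\]
This yields
\begin{equation}\label{eq:averaged}
 I\le(1+\delta)\frac{\alpha}{p-\alpha}\int\phi\sin\theta\,d\mu+(1+\delta)\int_a^\infty\alpha w(s)\Mass_0(Q_s)\,ds+w(t)\mu(M).
\end{equation}
The same identity shows that $\int_a^\infty\alpha w(s)e^{-p(r-s)_+}\,ds\le\frac{p}{p-\alpha}w(r)$. By \eqref{eq:retract} and \eqref{eq:total}, the last two terms of \eqref{eq:averaged} are therefore at most $CJ$.

To estimate the tilt, choose a nonnegative $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Write $\phi=\sum_{j\ge0}\psi_j$, where $\psi_j(r)=\chi(r-a-j)\phi(r)$. The function $\psi_j$ vanishes outside the interval $(a+j-1,a+j+1)\cap(a,\infty)$. On that interval it is smooth, $|\psi_j|+|\psi_j'|\le Ce^{-\alpha j}$, and $e^{-\alpha j}\le Cw$. Apply Lemma~\ref{lem:variation} to each $\psi_j$ with $a+j+1<t$. At most two of the remaining $\psi_j$ are nonzero on $O_t$, and they satisfy $|\mathcal L\psi_j|\le Cw(t)$. Summing gives
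\[
 \int_{\{r>a\}}\mathcal L\phi\,d\mu\le C\sqrt\delta\,I+Cw(t)\mu(M).
\]
For $r>a$ we have $\phi'=-\alpha\phi+(p-\alpha)e^{-p(r-a)}\ge-\alpha\phi$, and so
\[
 \mathcal L\phi\ge\bigl((\alpha+1)\sin^2\theta-(\alpha+1-p)\bigr)\phi .
\]
Since $\alpha+1-p>0$ and $\int\phi\,d\mu\le I$, it follows that
\begin{equation}\label{eq:tilt}
 \int\phi\sin^2\theta\,d\mu\le\Bigl(\frac{\alpha+1-p}{\alpha+1}+C\sqrt\delta\Bigr)I+Cw(t)\mu(M).
\end{equation}

By Cauchy--Schwarz, $\int\phi\sin\theta\,d\mu\le I^{1/2}(\int\phi\sin^2\theta\,d\mu)^{1/2}$. Thus \eqref{eq:total}, \eqref{eq:averaged}, and \eqref{eq:tilt} imply
\begin{equation}\label{eq:absorb}
 I\le\lambda I+C\sqrt{IJ}+CJ,\qquad
 \lambda:=(1+\delta)\frac{\alpha}{p-\alpha}\Bigl(\frac{\alpha+1-p}{\alpha+1}+C\sqrt\delta\Bigr)^{1/2}.
\end{equation}
Finally,
\[
 (p-\alpha)^2(\alpha+1)-\alpha^2(\alpha+1-p)=p\bigl(p+(p-2)\alpha-\alpha^2\bigr),
\]
which is positive because $0<\alpha<d_p$. Hence $\lambda<1$ for small $\delta$, and \eqref{eq:absorb} gives $I\le CJ$.
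\end{proof}

\section{Passage to the limit}\label{sec:limit}

Because $\alpha<p$, the weighted estimate both bounds the compactified mass and keeps it from concentrating on $\partial M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:weighted} with $a=a_0$ gives $\Mass_\alpha(T_t)\le C\Mass_\alpha(Q)$. Consequently, for all $\varepsilon>0$,
\begin{equation}\label{eq:tight}
 \norm{T_t}_h(\{\rho<\varepsilon\})\le C\varepsilon^{p-\alpha}\Mass_\alpha(Q),
\end{equation}
and in particular $\Mass_h(T_t)$ is bounded. The maps $f_t$ are uniformly Lipschitz on $\Mb$, so
\[
 \Mass_h(Q_t-Q)\le C\norm{Q}_h(\{r>t\})\longrightarrow0 .
\]
The integral cycles $T_t-Q_t$ therefore have bounded $h$-mass. Along a sequence $t_j\to\infty$, they converge in the integral flat norm to a cycle $Z\in\I_p(\Mb)$. If $\G=\mathcal B$, then $Z$ is a boundary in $\Mb$.

Put $\Tb=Q+Z$ and $T_j=T_{t_j}$. Then $\partial\Tb=A$ and $T_j\to\Tb$. Apply lower semicontinuity on the open set $\widetilde M\setminus\{\rho\ge\varepsilon\}$, use \eqref{eq:tight}, and let $\varepsilon\to0$. This shows that $\Tb$ has no mass on $\partial M$, so it is a filling. Lower semicontinuity and Proposition~\ref{prop:weighted} give (c) for $\varepsilon=e^{-a}\le e^{-a_0}$. For larger $\varepsilon$, the weight in (c) is uniformly comparable to the weight for $\varepsilon=e^{-a_0}$.

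We next check that $T$ is $\G$-minimizing. Write $\Tb-T_j=U_j+\partial V_j$, where $U_j$ is rectifiable, $V_j$ is integral, and both masses in $\widetilde M$ tend to zero. After passing to a subsequence, for a.e.\ $s$ the slices $\langle V_j,r,s\rangle$ are integral and have mass tending to zero. Given $X\in\G$, choose such an $s$ with $\spt X\subset W:=\{r<s\}$. For large $j$, the current
\[
 T_j+X+\partial(V_j\mres W)=(T+X-U_j)\mres W+\langle V_j,r,s\rangle+T_j\mres(M\setminus W)
\]
is a competitor in the problem defining $T_j$. Hence $\norm{T_j}_g(W)\le\norm{T+X}_g(W)+o(1)$, and so $\norm{T}_g(W)\le\norm{T+X}_g(W)$. Also $\partial T=0$ in $M$, since $A$ is supported on $\partial M$.

Proposition~\ref{prop:confine} now gives $\partial_\infty\spt T\subseteq\spt A$. Conversely, $\spt A\subseteq\spt\Tb$, and $\spt\Tb$ is the closure of $\spt T$ because $\Tb$ has no mass on $\partial M$. This proves (b). The choices $\G=\mathcal Z$ and $\G=\mathcal B$ give the two fillings in the statement.
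\end{proof}

\begin{remark}
Continuity of $h$ was needed only to obtain \eqref{eq:close} for one value $\delta(p,\alpha)$. Theorem~\ref{thm:main} therefore holds for every smooth metric which is $(1+\delta')$-bi-Lipschitz to a $C^0$ conformally compact one, where $\delta'=\delta'(p,\alpha)>0$. By Theorem~\ref{thm:examples}(i), it can fail for large bi-Lipschitz constants.
\end{remark}

For integral cycles we may let $\alpha$ decrease to $p-1$. The constant $\lambda$ in \eqref{eq:absorb} can then be made arbitrarily small, which leads to the exact growth rate.

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
In collar coordinates $(r,y)$, let
\begin{equation}\label{eq:cylinder}
 Q=(f_{a_0})_\#P+\cur{[a_0,\infty)}\times A .
\end{equation}
This is a filling of $A$, and it is homologous to $P$ by the homotopy formula. It has $\Mass_\alpha(Q)<\infty$ for all $\alpha>p-1$. Theorem~\ref{thm:main} gives both fillings, and they are integral because $A$ has finite mass.

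Let $\Tb$ be either one, and suppose that $q:=p-1\ge1$. By (c), $\norm{T}_g(O_s)\le Ce^{qs}$. Now choose any $\alpha\in(q,d_p)$, and a new model metric with $\delta$ so small that $\lambda<1$. Constants below may depend on these choices and on $\Tb$. Set
\[
 m(s)=\norm{T}_0(O_s),\qquad\Theta=\frac1q\int N\,d\norm{A}_k .
\]
As $\delta\to0$, $\Theta$ tends to the right side of \eqref{eq:growth}.

Let $R_s$ be the projection of the slice $\langle T,r,s\rangle$ to $\partial M$, and let $L(s)=\int N\,d\norm{R_s}_k$. Since $A-\langle T,r,s\rangle=\partial(\Tb\mres\{r\ge s\})$, we have $R_s\to A$ weakly. Hence $\liminf L(s)\ge q\Theta$, where $s\to\infty$ outside a null set. Because $N|\nabla r|_{g_0}=1$, the coarea formula gives $m'(s)\ge e^{qs}L(s)$ a.e. Therefore
\begin{equation}\label{eq:liminf}
 \liminf_{s\to\infty}e^{-qs}m(s)\ge\Theta .
\end{equation}

For the upper bound, note that $T$ satisfies \eqref{eq:qm}. Compare $T\mres\{r<s\}$ with the homologous current
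\[
 (f_{a_0})_\#(T\mres\{r<s\})+\cur{[a_0,s]}\times R_s .
\]
The first term has bounded mass by \eqref{eq:retract}, and the second has mass at most $e^{qs}L(s)/q$. Thus $m\le C_1+m'/q'$ a.e., where $q'=q/(1+\delta)$. Since $m$ is nondecreasing, it follows that $e^{-q's}(m(s)-C_1)$ is nondecreasing. For $a\ge a_0$ and $w$ as before, we get
\[
 I:=\int_a^\infty\alpha w(s)m(s)\,ds\ge\frac{\alpha}{\alpha-q'}\bigl(m(a)-C_1\bigr),
\]
and $I<\infty$ because $\alpha>q$.

Redefine $Q$ by \eqref{eq:cylinder} in the new collar, with $\Tb$ in place of $P$. Then $(f_s)_\#(Q-\Tb)\in\mathcal B$ and $\Mass_0(Q_s)\le C+\Theta e^{qs}$. The proofs of Lemmas~\ref{lem:fold} and~\ref{lem:variation} apply to $\Tb$ with $t=\infty$. So \eqref{eq:averaged} and \eqref{eq:tilt} hold for $\mu=\norm{T}_0$ without the terms $w(t)\mu(M)$, and they give
\[
 (1-\lambda)I\le(1+\delta)\Bigl(C+\frac{\alpha}{\alpha-q}\Theta e^{qa}\Bigr).
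\]
Consequently,
\[
 \limsup_{a\to\infty}e^{-qa}m(a)\le\frac{1+\delta}{1-\lambda}\cdot\frac{\alpha-q'}{\alpha-q}\,\Theta .
\]
Use \eqref{eq:close} to return to $g$ here and in \eqref{eq:liminf}. Letting first $\delta\to0$ and then $\alpha\downarrow q$ proves \eqref{eq:growth}.
\end{proof}

The pushforward in Corollary~\ref{cor:holder} is defined by mollification; compare Z\"ust \cite{Zust}. The proof shows that the relevant limit exists.

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Choose $\alpha$ with $(p-1)/\gamma<\alpha<d_p$. Embed $\partial M$ in a Euclidean space, mollify $F$ at scale $s$, and project back to $\partial M$. This gives a smooth family $F_s:\Sigma\to\partial M$, $0<s\le s_0$, with $F_s\to F$ uniformly and $|\partial_sF_s|+|dF_s|\le Cs^{\gamma-1}$. In collar coordinates $(\rho,y)$, set $G(s,x)=(s^\gamma,F_s(x))$ and $Q'=G_\#\cur{(0,s_0)\times\Sigma}$. Then
\[
 \Mass_\alpha(Q')\le C\int_0^{s_0}s^{\gamma(\alpha-p)}s^{p(\gamma-1)}\,ds=C\int_0^{s_0}s^{\gamma\alpha-p}\,ds<\infty .
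\]
In particular $\Mass_h(Q')<\infty$, so the cycles $A_s=G(s,\cdot)_\#\cur{\Sigma}$ converge to $A:=A_{s_0}-\partial Q'$ as $s\to0$. The radial cylinder between $A_s$ and $(F_s)_\#\cur{\Sigma}$ has $h$-mass at most $Cs^{p\gamma-p+1}$, which tends to zero. Thus
\[
 A=\lim_{s\to0}(F_s)_\#\cur{\Sigma}=:F_\#\cur{\Sigma},\qquad\spt A\subseteq F(\Sigma).
\]
By the homological hypothesis, $A_{s_0}=\partial P$ for a compactly supported integral current $P$ in $M$. Theorem~\ref{thm:main} applies to the filling $P-Q'$.

It remains to show that $F(\Sigma)\subseteq\spt A$. Let $U\subseteq\partial M$ be an open neighborhood of $F(x_0)$. Take an oriented coordinate disk $D=\{|x|\le3\}$ centered at $x_0$ with $F(D)\subset U$. Since $F$ is injective, there is a smooth map $\Psi:\partial M\to\R^{p-1}$ with $|\Psi(F(x))-x|<1/2$ on $D$. For the same reason, there is $\eta\in C_c^\infty(U)$ equal to $1$ near $F(\{|x|\le2\})$ and to $0$ near $F(\Sigma\setminus\{|x|<3\})$. Let $\omega$ be a $(p-1)$-form of integral $1$ supported in the unit ball of $\R^{p-1}$. For small $s$,
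\[
 \int_\Sigma F_s^*(\eta\,\Psi^*\omega)=\int_D(\Psi\circ F_s)^*\omega=1,
\]
because $\Psi\circ F_s$ moves points of $D$ by less than $1$ and so has degree one over the unit ball. Hence $\spt A$ meets $U$.
\end{proof}

\begin{remark}
Let $M$ be oriented and let $E\subset\partial M$ have finite perimeter. Taking $P=\cur{E}$ in Corollary~\ref{cor:integral} gives a minimizing hypersurface anchored at $\partial E$ and homologous to $E$. This is the homology constraint of the holographic problem discussed in \cite[Section~5]{Wood}, which the existence theorem there does not impose.
\end{remark}

\section{Necessity of the hypotheses}\label{sec:examples}

The examples rest on the fact that a very small set at infinity can force a minimizer deep into the interior. Pastawski--Preskill \cite{PP} observed this for geodesics in $\Hyp^2$ and called it uberholography. We obtain the versions we need by the standard method of subcalibrations.

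We work in the upper half-space, and all norms, divergences, and measures are hyperbolic unless stated otherwise. A \emph{forcing configuration} consists of an open set $U\subset\Hyp^{n+1}$ with smooth boundary, a smooth function $\ell$ on $\Hyp^{n+1}$ bounded between positive constants, and a locally Lipschitz vector field $Y$ on $U\cup\partial U$. We require that $U\cup\{\ell\ne1\}$ be bounded in the Euclidean sense, that
\[
 |Y|\le\ell,\qquad\dvg Y\le0,\qquad Y=\ell\nu\ \text{ on }\partial U,
\]
where $\nu$ is the outer unit normal, and that $\dvg Y<0$ on some ball $V\Subset U$. The area element of hypersurfaces in the metric $\ell^{2/n}g_H$ is $\ell\,d\mathcal H^n$.

\begin{lemma}\label{lem:force}
Let $u\in BV_{\mathrm{loc}}(\Hyp^{n+1};\mathbb Z)$ minimize $\int\ell\,|Du|$ under integer valued perturbations with compact support in $U\cup\partial U$. If $u$ equals a constant $m$ near $\partial_\infty U$, then $u\ge m$ a.e.\ on $V$.
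\end{lemma}

\begin{proof}
The function $v=(m-u)_+\mathbf 1_U$ has compact support. In $U$ we have $u+v=\max\{u,m\}$, so $|D(u+v)|=|Du|-|Dv|$ there by the coarea formula. On $\partial U$ we have $|D(u+v)|\le|Du|+v\,\mathcal H^n$, where $v$ denotes the inner trace. Minimality gives $\int_U\ell\,|Dv|\le\int_{\partial U}\ell v$. Therefore
\[
 \int_Uv\dvg Y=\int_{\partial U}\ell v-\int_UY\cdot Dv\ge0 .
\]
Since $v\ge0$, it must vanish a.e.\ on $V$.
\end{proof}

\begin{lemma}\label{lem:configurations}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $n\ge3$ there is a forcing configuration for which $\partial_\infty U$ is a round circle.
\item For $n\ge2$ there is a forcing configuration with $\ell\equiv1$ for which $\partial_\infty U$ has Hausdorff dimension less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t$ is the distance from a totally geodesic $\Hyp^k$, then
\[
 g_H=dt^2+\cosh^2t\;g_{\Hyp^k}+\sinh^2t\;g_{S^{n-k}} .
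\]
Let $Z$ be the lift, in these coordinates, of the gradient of a Busemann function of $\Hyp^k$. Then $Z\perp\partial_t$, $|Z|=\cosh t$, and $\dvg Z=k-1$.

(i) Take $k=2$, with $\Hyp^2$ a hemisphere, and let $U=\{t<1\}$. For $Y=\beta(t)\partial_t-\eta(t)Z$,
\[
 \dvg Y=\beta'+\bigl(2\tanh t+(n-2)\coth t\bigr)\beta-\eta .
\]
Choose a smooth $\beta$ vanishing near $0$, with $\beta(1)=1$, and with $\beta'(1)$ so negative that the terms involving $\beta$ have negative sum near $t=1$. Then choose a smooth $\eta\ge0$, constant near $0$ and zero near $1$, so large elsewhere that $\dvg Y<0$ on $U$. Finally choose a smooth positive $\ell(t)$ which is constant near $0$, is at least $|Y|$ on $[0,1]$, equals $\beta$ near $1$, and equals $1$ for $t\ge2$.

(ii) Start with $D_0=\{|y|>1\}\subset\R^n$, and let $L=1000$. At stage $i=1,2,\dots$, add a maximal family of open disks of radius $2^{-i}$ whose distances from one another and from all previously chosen sets are at least $L2^{-i}$. Let $K$ be the complement in $\R^n$ of all the chosen sets.

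By maximality, for $y\in K$ and $i\ge1$, the disk of radius $(L+3)2^{-i}$ about $y$ contains a disk of radius $2^{-i}$ missing $K$. Hence, for a large integer $b$, every $b$-adic cube of side at most $1$ has a subcube of the next generation which misses $K$. It follows that $\dim K\le\log(b^n-1)/\log b<n$.

Let $U$ be the open unit half-ball with the closed half-balls over the added disks removed. Then $\partial_\infty U\subseteq K$, and $\partial U$ is a locally finite union of totally geodesic hemispheres. Disjoint hemispheres with centers $c,c'$ and radii $s,s'$ are at a distance $d$ given by
\[
 \cosh d=\frac{\bigl||c-c'|^2-s^2-s'^2\bigr|}{2ss'} .
\]
In our family this is at least $1+L/4>\cosh6$. So the $3$-neighborhoods of the hemispheres are disjoint.

Near each hemisphere, let $t\in[0,3]$ be the distance into $U$, and take $k=n$. Put
\[
 Y=-\beta(t)\partial_t-\eta(t)Z,\qquad\beta=\tfrac18(9\sech^2t-1)_+,\qquad\eta=\chi(t)\tanh t\sech t,
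\]
where $0\le\chi\le1$ is smooth, equals $1$ on $[0,2]$, and vanishes near $3$. Set $Y=0$ in the rest of $U$. Then $Y=\nu$ on $\partial U$. Since $\beta\le\sech t$, we have $|Y|^2\le\sech^2t+\tanh^2t=1$. Where $1<\cosh t<3$, we have $\chi=1$ and $-\beta'=(2\beta+\frac14)\tanh t$, so
\[
 \dvg Y=\tanh t\,\Bigl(\tfrac14-(n-2)\beta-(n-1)\sech t\Bigr)<0 .
\]
Where $\cosh t>3$, we have $\dvg Y=-(n-1)\eta\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
First let $p=n$, and take the corresponding configuration from Lemma~\ref{lem:configurations}. Set $d=n-1$ in case (i). In case (ii), choose $d=\alpha\in(n-1,n)$ larger than the dimension of $\partial_\infty U$. In both cases $\partial_\infty U$ has zero Euclidean $d$-dimensional Hausdorff measure.

Using Euclidean similarities, place copies $(U_j,\ell_j,Y_j,V_j)$ of the configuration in disjoint half-balls shrinking to a point of $\R^n$, with $\partial_\infty U_j$ inside the open base of the $j$th half-ball. Let $\ell=\ell_j$ in the $j$th half-ball and $\ell=1$ elsewhere, and put $g=\ell^{2/n}g_H$. Choose positive integers $m_j$ with $m_j|V_j|\ge1$, where $|V_j|$ is Euclidean volume. Cover $\partial_\infty U_j$ by finitely many open disks in that base, with radii $s_{ji}\le1$ satisfying
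\[
 m_j\sum_is_{ji}^d\le2^{-j},
\]
and let $E_j$ be their union. Then $f=\sum_jm_j\mathbf 1_{E_j}$ is integrable. Define $A=\partial(f\cur{\partial M})$.

The part of the boundary of the union of the half-balls over these disks which lies in $\Hyp^{n+1}$, suitably oriented, is a filling $Q^j$ of $\partial\cur{E_j}$. It satisfies $\Mass_\sigma(Q^j)\le C_\sigma\sum_is_{ji}^\sigma$ for $n-1<\sigma\le n$. Hence $Q=\sum_jm_jQ^j$ is a filling of $A$, and $\Mass_\alpha(Q)<\infty$ in case (ii). In case (i), $A$ has mass at most $C\sum_j2^{-j}$ and is an integral cycle.

Suppose that a filling $\Tb$ of $A$ satisfies (a) and (b). The current $f\cur{\partial M}-\Tb$ is an integral $n$-cycle in the closed ball. It therefore equals $\partial(u\cur{M})$ for an integer valued $BV$ function $u$ on the Euclidean ball. The trace of $u$ is $f$, since $\Tb$ has no mass on $\partial M$. The open set $E_j$ misses $\spt A$. By (b), $u$ is locally constant near each point of $E_j$, and so equals $m_j$ there. By (a) and Lemma~\ref{lem:force}, $u\ge m_j$ on $V_j$ for every $j$. Since $m_j|V_j|\ge1$ and the $V_j$ are disjoint and lie in a bounded part of the half-space, $u$ is not integrable. This is a contradiction.

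For $p<n$ in case (ii), place the example in a totally geodesic $\Hyp^{p+1}\subset\Hyp^{n+1}$. If $\Tb$ satisfies (a) and (b), then $\spt T$ has compact intersection with every closed half-space whose asymptotic boundary misses $\partial_\infty\Hyp^{p+1}$. By the convex hull property for stationary varifolds \cite[Lemma~5]{Anderson}, it misses the interior of every such half-space. Thus $T$ is supported in $\Hyp^{p+1}$ and minimizes there, which has just been excluded.
\end{proof}

\end{document}
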